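\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{lemma}[thm]{Lemma}
 \newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Quantized W-algebra of $\fsl(2,1)$]
{Quantized W-algebra of $\fsl(2,1)$:\\
a short derivation from a Hermitian form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Feigin found that two quantized screening operators and a sum
of three vertex operators are determined by the requirement that the
sum commute with both, provided the correlation functions have at most
one pole and one zero. When one or both screening operators are
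fermions, the sum generates the quantized W-algebra of $\fsl(2,1)$.
We give a short proof. The logarithms of the correlation functions are
values of a Hermitian form, and the classification comes down to the
condition that one $2\times2$ matrix be Hermitian. One entry of its
inverse gives the elliptic commutation relation. All cases, including
$\fsl(3)$, are treated together. The boson--fermion correspondence
then identifies the algebras obtained from one and from two fermions.
\end{abstract}
\maketitle

\section{Introduction.}

In \cite{FR}, Frenkel and Reshetikhin found $q$-analogues of the
classical W-algebras. These were quantized in \cite{SKAO} for $\fsl(2)$
and in \cite{FF,AKOS} for $\fsl(N)$. The basic current is a sum of
vertex operators, and it commutes with certain screening currents up to
a total difference.

In \cite{DF}, Ding and Feigin treated two screening currents $S_1,S_2$
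and a current $l=\Lambda_1+\Lambda_2+\Lambda_3$ as unknowns. Their main
result has three parts. First, commutation and a one-pole hypothesis
determine $S_1$, $S_2$ and $l$ (Theorems 4.5, 5.5 and 6.5 there, with
the propositions around them). Second, when a fermion is present, $l$
satisfies a commutation relation given by theta functions of nome
$q^{2-\beta}$ (Theorems 5.10 and 6.9). Third, one fermion and two
fermions lead to the same algebra (stated at the end of Section 6).

In \cite{K1}, Kojima rederived the first two parts in detail and showed
that the two currents satisfy the same quadratic relations; higher rank
is treated in \cite{K2}. His classification solves and compares eight
$q$-difference equations, and then computes the coefficients of the
$\Lambda_i$ in three separate cases. The currents can also be
constructed from Fock modules of the quantum toroidal
$\mathfrak{gl}_1$ algebra \cite{BFM,FJMV}.

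In this paper we prove all three parts. The commutator of the
Heisenberg algebra is a Hermitian form over a ring of sequences.
Commutation with $S_j$ makes the difference of the exponents of
$\Lambda_{j+1}$ and $\Lambda_j$ a multiple of the exponent of $S_j$.
The Gram matrix of the screening currents is therefore obtained by
subtraction, and its Hermitian symmetry gives the classification. We
solve no difference equation, compute no coefficients of the exponents
of the $\Lambda_i$, and use no toroidal algebra; fermionic and bosonic
screening currents go through the same argument. As in \cite{DF}, the
one-pole hypothesis is imposed only on the pairs $(\Lambda_j,S_j)$. For
the pairs $(\Lambda_{j+1},S_j)$, where \cite{K1} assumes it, we prove
it.

Several ingredients are known. The cancellation of residues is that of
\cite{DF}, and our linear equations are the logarithms of the
difference equations of \cite{DF,K1}. Additive notation for correlation
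functions is used in \cite{FJMV}, which also contains the alternative
of Lemma \ref{diag} and the triangular pattern of Proposition
\ref{gram}. The operator used for the third part is a form of the
fermionic R-matrix of \cite[Appendix A]{FJM}; see \cite[Section 5]{P}
for the undeformed case and \cite{HMNW} for independence of the order
of the factors. We verify its properties directly. Apart from Wick's
formula, the only result we quote is the boson--fermion correspondence.

Two statements of \cite{DF} need a correction, in both cases consistent
with \cite{K1}. A factor $-w/z$ is missing from the commutation
relation, and the value $b=-1$ of the coupling between the screening
currents has to be excluded. Both points are justified below.

Section 2 deals with one screening operator and Section 3 with two.
Section 4 gives the commutation relation, and Section 5 compares one
fermion with two. Section 6 discusses the excluded parameters.

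\section{The commutant of one screening operator.}

We begin with notation for $r=1$ or $2$ bosons. Let $R$ be the ring of
functions $f:\Z\setminus\{0\}\to\C$, with the $\C$-linear involution
$\bar f(n)=f(-n)$. For $c\in\C^\times$ let $[c]\in R$ be the function
$n\mapsto c^n$. Then $[c][c']=[cc']$ and $\overline{[c]}=[1/c]$. The
elements $[c]$ are linearly independent, by Vandermonde's determinant,
and $1-[c]$ is invertible unless $c$ is a root of unity.

The Heisenberg algebra has generators $a_{i,n}$ and $Q_i$
($1\le i\le r$, $n\in\Z$), whose nonzero commutators are
$$[a_{i,n},a_{j,-n}]=nA_{ij}(n)\quad(n\ne0),\qquad
[a_{i,0},Q_j]=B_{ij}.$$
The symmetric complex matrix $B$, with $B_{jj}=2\beta_j$, is the given
classical datum. The matrix $A$ over $R$ is unknown; we have absorbed
into it the coefficients of the screening currents. The algebra is
nondegenerate, that is, $A$ and $B$ are invertible. For $\mu\in\C^r$,
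let $\pi_\mu=\C[a_{i,-n}:n>0]\,v_\mu$ be the Fock space on which
$a_{i,0}=\mu_i$.

Antisymmetry of the commutator means that $A_{ji}=\overline{A_{ij}}$.
Thus $\pr\lambda\nu=\sum\lambda^iA_{ij}\overline{\nu^j}$ is a Hermitian
form on $R^r$. For $\lambda\in R^r$ and $f\in R$ put
$$V_\lambda(z)=\no{\exp\Bigl(-\sum_{i}\sum_{n\ne0}
\lambda^i(n)\,a_{i,n}\frac{z^{-n}}n\Bigr)},\qquad
E(f;x)=\exp\Bigl(-\sum_{n>0}f(n)\frac{x^n}n\Bigr).$$
We have $V_\lambda(z/c)=V_{[c]\lambda}(z)$, $E([c];x)=1-cx$, and
$$V_\lambda(z)V_\nu(w)=E(\pr\lambda\nu;w/z)\,\no{V_\lambda(z)V_\nu(w)}.$$

Let $s_j$ be the standard basis of $R^r$. The screening currents are
$$S_j(w)=e^{Q_j}w^{a_{j,0}}V_{s_j}(w).$$
They are the classical ones when $A=B$. A current \emph{commutes with
$\oint S_j$} if its commutator with $S_j(w)$ has zero constant term in
$w$ on every $\pi_\mu$ with $\mu_j\in\Z$.

A \emph{vertex operator} is a current
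$\Lambda(z)=g\,e^{\xi\cdot a_0}V_\lambda(z)$, where $g\in\C^\times$,
$\xi\in\C^r$ and $\xi\cdot a_0=\sum\xi_ia_{i,0}$. Put
$\tau_j(\Lambda)=e^{(B\xi)_j}$ and $f=\pr\lambda{s_j}$. With $e^{Q_j}$
ordered to the left, the correlation functions of $\Lambda(z)S_j(w)$
and $S_j(w)\Lambda(z)$ are
\begin{equation}\label{corr}
\tau_j(\Lambda)E(f;w/z)\qquad\text{and}\qquad E(\bar f;z/w).
\end{equation}
Both equal $1$ exactly when $f=0$ and $\tau_j(\Lambda)=1$. If they are
expansions of one rational function with one pole and one zero, this
function is $(w-z/(tu))/(w-z/u)$ for some $u,t\in\C^\times$, $t\ne1$.
We then say that $\Lambda$ has \emph{type $(u,t)$} for $S_j$. By
\eqref{corr}, this is equivalent to
\begin{equation}\label{type}
\pr\lambda{s_j}=[u]([t]-1),\qquad \tau_j(\Lambda)=1/t,
\end{equation}
and it gives, with $\delta(x)=\sum_{n\in\Z}x^n$,
\begin{equation}\label{comm}
[\Lambda(z),S_j(w)]=(t^{-1}-1)\,\delta(uw/z)\,\no{\Lambda(z)S_j(w)}.
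\end{equation}

Rescaling $a_{j,n}$ by $u^n$ replaces $S_j(w)$ by
$S_j(w/u)u^{a_{j,0}}$. This does not affect commutation with
$\oint S_j$, and it turns type $(u,t)$ into type $(1,t)$. Uniqueness is
always understood up to these shifts, up to an overall constant factor
of the current, and up to the choice of the logarithms $(B\xi)_j$ of
the numbers $\tau_j(\Lambda)$. A change of logarithms multiplies
$\Lambda$ by an operator commuting with all $a_{i,n}$ and $e^{Q_i}$.

\begin{lemma}\label{pair}
Let $\Lambda$ have type $(1,t)$ for $S_j$, and let
$\Lambda'=g'e^{\xi'\cdot a_0}V_{\lambda'}$ be any vertex operator. Then
$\Lambda+\Lambda'$ commutes with $\oint S_j$ if and only if, for some
$q=e^h$ and $t'$, the operator $\Lambda'$ has type $(q,1/t')$ for $S_j$
and
\begin{equation}\label{step}
\lambda'=\lambda+(1-[q])s_j,\qquad
\xi'\cdot a_0=\xi\cdot a_0+ha_{j,0},\qquad
g'=\frac{t^{-1}-1}{1-t'}\,g.
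\end{equation}
In this case the commutator with $S_j(w)$ is a total difference
$X(w)-X(qw)$.
\end{lemma}

\begin{proof}
If the conditions hold, \eqref{comm} gives
$[\Lambda'(z),S_j(w)]=-X(qw)$, where $X(w)=[\Lambda(z),S_j(w)]$. A
total difference has no constant term.

Conversely, suppose that the sum commutes with $\oint S_j$. Let
$D(w/z)=\sum_{n\in\Z}d_n(w/z)^n$ be the difference of the two series
\eqref{corr} for $\Lambda'$. Since $A$ is invertible, the annihilation
operators act on $\pi_0$ as independent derivations. Normally ordered
series can therefore be compared as series in commuting variables.
Take the constant term in $w$ of the commutator on $\pi_0$ and divide
by $g'V_{\lambda'}(z)$. In the variables $\alpha_n=-a_{j,n}z^{-n}/n$
we get
$$d_0+\sum_{n\ne0}d_n\alpha_n
+\frac12\sum_{n,m\ne0}d_{n+m}\alpha_n\alpha_m+\cdots
=(1-t^{-1})\frac g{g'}\,V_{\lambda+s_j-\lambda'}(z).$$
The right side is a nonzero multiple of the exponential of a linear
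form. Hence $d_0\ne0$ and $d_0d_{n+m}=d_nd_m$, so $d_n=d_0q^n$ for some
$q\ne0$. The linear terms give $\lambda+s_j-\lambda'=[q]s_j$.

Put $t'=\tau_j(\Lambda')=1+d_0$, so that $D(x)=(t'-1)\delta(qx)$. The
two series \eqref{corr} are recovered from their difference by
separating positive and negative powers. Comparison with \eqref{comm}
thus shows that $\Lambda'$ has type $(q,1/t')$. Commutation on
$\pi_\mu$ now reads
$$(t^{-1}-1)\,g\,e^{\xi\cdot\mu}=(1-t')\,g'e^{\xi'\cdot\mu}q^{-\mu_j}.$$
As $\mu_j\in\Z$ and the other coordinate of $\mu$ are arbitrary, the
rest of \eqref{step} follows.
\end{proof}

Write $q^x=e^{hx}$. We shall use the additive involution
$f^*=-[q]\bar f$ of $R$, which satisfies
$$\bigl((1-[q])f\bigr)^*=(1-[q])\bar f.$$

\begin{lemma}\label{diag}
If the conditions of Lemma \ref{pair} hold, then
\begin{equation}\label{Ajj}
tt'=q^{2\beta_j},\qquad (1-[q])(A_{jj}-1)=[q/t']-[t],
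\end{equation}
and either $t'=t$ or $tt'=q$.
\end{lemma}

\begin{proof}
Given \eqref{step}, equations \eqref{Ajj} are just \eqref{type} for
$\Lambda'$. Since $A_{jj}=\overline{A_{jj}}$, the element $[q/t']-[t]$
is fixed by $*$. This says that $[t']+[q/t']=[t]+[q/t]$.
\end{proof}

Let $\Gamma\subset\C$ be the additive group generated by $1$ and the
entries of $B$. We call $q=e^h$ \emph{generic} if $|q|<1$ and
$h\Gamma\cap2\pi\mathrm i\,\Gamma=\{0\}$. The second condition excludes
only countably many $h$, and follows from the first when $B$ is real.
For generic $q$ and $0\ne x\in\Gamma$, the number $q^x$ is not a root
of unity.

The two lemmas already contain the classification for one boson.

\begin{cor}
Let $r=1$, $B=2\beta$, and let $q$ be generic. If $\beta=1/2$, then
$A=1$, so that $S_1$ is a fermion, and every $t\ne1,q$ gives one
current $\Lambda+\Lambda'$ commuting with $\oint S_1$. If
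$\beta\ne1/2$, there is exactly one solution with $A\to B$ as $h\to0$,
namely
$$t=t'=q^\beta,\quad A=\frac{(1-[t])(1+[q/t])}{1-[q]},\quad
\lambda=-\frac{1-[q]}{1+[q/t]}\,s_1,\quad \lambda'=-[q/t]\lambda.$$
\end{cor}

\begin{proof}
Given \eqref{Ajj}, the current is defined by \eqref{type} and
\eqref{step}. If $\beta=1/2$, then \eqref{Ajj} says $tt'=q$ and $A=1$.
Otherwise $tt'\neq q$, so $t=t'=\pm q^\beta$. The plus sign gives the
stated formulas, and the minus sign gives $A(1)\to2-2\beta\ne2\beta$.
\end{proof}

The second case is the $q$-Virasoro current of \cite{SKAO}.

\section{The case of two screening operators.}

From now on $r=2$ and
$$B=\begin{pmatrix}2\beta_1&-b\\-b&2\beta_2\end{pmatrix},\qquad
\det B\ne0,\qquad b\ne0,\pm1.$$
The problem of \cite{DF} is to find $A$ and a sum
$l=\Lambda_1+\Lambda_2+\Lambda_3$ of vertex operators
$\Lambda_i=g_ie^{\xi_i\cdot a_0}V_{\lambda_i}$ such that:
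\begin{itemize}
\item[(a)] for $j=1,2$, the operator $\Lambda_j$ has some type for
$S_j$, which we normalize to be $(1,t_j)$;
\item[(b)] the correlation functions of $\Lambda_3$ with $S_1$, and of
$\Lambda_1$ with $S_2$, equal $1$;
\item[(c)] $l$ commutes with $\oint S_1$ and $\oint S_2$.
\end{itemize}
By (b) and (c), Lemma \ref{pair} applies to $\Lambda_j+\Lambda_{j+1}$
and $S_j$. Call the resulting numbers $q_j=e^{h_j}$ and $t_j'$, and put
$t_3=t_2'$. The \emph{parameter} of the solution is $q=e^h$, where
$h=h_1$. We also set
\begin{gather*}
(b_1,b_2,b_3)=(2\beta_1-b,\ b,\ 2\beta_2-b),\\
p_i=q/t_i,\qquad e_i=1-[t_i],\qquad P=p_1p_2p_3,\qquad
M_{ij}=\pr{\lambda_i}{s_j}.
\end{gather*}
Since $A$ is invertible, $M$ determines the $\lambda_i$. The equations
$\lambda_{j+1}-\lambda_j=(1-[q_j])s_j$ are equivalent to
\begin{equation}\label{rows}
M_{j+1,k}-M_{jk}=(1-[q_j])A_{jk}\qquad(j,k=1,2).
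\end{equation}

\begin{thm}\label{main}
Let $q$ be generic. A solution with parameter $q$ exists if and only if
each of $\beta_1,\beta_2$ equals $b$ or $1/2$. It is then unique. It
has $q_2=q$, $t_1'=t_2$, $t_i=q^{b_i}$, and
\begin{equation}\label{MA}
M=\begin{pmatrix}-e_1&0\\ [p_2]e_2&-e_2\\ 0&[p_3]e_3\end{pmatrix},\quad
(1-[q])A=\begin{pmatrix}e_1+[p_2]e_2&-e_2\\
-[p_2]e_2&e_2+[p_3]e_3\end{pmatrix},
\end{equation}
\begin{equation}\label{cur}
l(z)=\sum_{i=1}^3\gamma_i\,q^{\eta_i}V_{\lambda_i}(z),\qquad
\gamma_i=\frac1{q^{-b_i/2}-q^{b_i/2}},
\end{equation}
where the zero modes $\eta_i$ are defined by
\begin{equation}\label{eta}
\eta_{j+1}-\eta_j=a_{j,0}-\beta_j,\qquad \sum_i\eta_i/b_i=0.
\end{equation}
The current $l$ commutes with $S_1(w)$ and $S_2(w)$ up to a total
difference, and $A\to B$ as $h\to0$.
\end{thm}

\begin{proof}
\emph{Necessity and uniqueness.} By \eqref{step},
$\tau_2(\Lambda_2)=q^{-b}\tau_2(\Lambda_1)$, that is, $t_2=q^b$. The
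off-diagonal equations \eqref{rows} are
$$(1-[q])A_{12}=[t_2]-1,\qquad (1-[q_2])A_{21}=[q](1-[1/t_1']).$$
Applying $*$ to the first gives $(1-[q])A_{21}=[q](1-[1/t_2])$.
Therefore
\begin{equation}\label{key}
(1-[q_2])(1-[1/t_2])=(1-[q])(1-[1/t_1']),
\end{equation}
or $[q]+[1/t_1']+[q_2/t_2]=[q_2]+[1/t_2]+[q/t_1']$. By linear
independence, $[q]$ occurs on the right. We have $q\ne1/t_2$ because
$b\ne-1$, and $q\ne q/t_1'$ because $t_1'\ne1$. So $q_2=q$, and then
\eqref{key} gives $t_1'=t_2$.

By Lemma \ref{diag}, for each $j$ either $t_j=t_{j+1}=q^b$ or
$t_jt_{j+1}=q$. Accordingly $e^{2\beta_jh_j}$ equals $e^{2bh}$ or
$e^h$. Since $h_j-h\in2\pi\mathrm i\,\Z$ and $q$ is generic,
$\beta_j=b$ in the first case and $\beta_j=1/2$ in the second. In
either case $t_i=q^{b_i}$. Now (b), \eqref{type} and \eqref{rows} give
\eqref{MA} and all the $\tau_j(\Lambda_i)$, and \eqref{step} gives the
ratios $g_{j+1}/g_j$. This proves uniqueness.

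\emph{Existence.} Let $\beta_j\in\{b,1/2\}$, put $t_i=q^{b_i}$, and
define $M$ and $A$ by \eqref{MA}. Each $b_i$ is $b$ or $1-b$, so the
invertible element
\begin{equation}\label{eps}
\varepsilon=(1-[q^b])(1-[q^{1-b}])=e_i-[p_i]e_i
\end{equation}
does not depend on $i$. The involution $*$ exchanges $e_i$ and
$[p_i]e_i$. Hence it exchanges the off-diagonal entries of $(1-[q])A$
and, by \eqref{eps}, fixes the diagonal ones. Thus $A$ is Hermitian.
Using $1/e_i=(1-[p_i])/\varepsilon$, the determinant of $(1-[q])A$
telescopes:
\begin{equation}\label{det}
\Delta=e_1e_2e_3\Bigl(\frac1{e_3}+\frac{[p_3]}{e_2}
+\frac{[p_2p_3]}{e_1}\Bigr)
=\frac{e_1e_2e_3\,(1-[P])}{\varepsilon}.
\end{equation}
Since $\det B=b_1b_2b_3\sum1/b_i$, we have $\sum1/b_i\ne0$. So
\eqref{eta} has a unique solution, and $P=q^\sigma$ with
$\sigma=\sum(1-b_i)=b(1-b)\sum1/b_i\ne0$. Hence $A$ is invertible, and
$M$ defines the $\lambda_i$.

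The vectors $([\eta_i,Q_1])_i$ and $([\eta_i,Q_2])_i$ are
$(-b_1,b_2,0)$ and $(0,-b_2,b_3)$, because these solve the commutators
of \eqref{eta} with $Q_1$ and $Q_2$. Together with $M$, this shows that
the terms of \eqref{cur} satisfy (a) and (b), and that $\Lambda_{j+1}$
has type $(q,1/t_{j+1})$ for $S_j$. Equations \eqref{rows} are visible
in \eqref{MA}. The rest of \eqref{step} follows from \eqref{eta} and
$q^{-\beta_j}\gamma_{j+1}/\gamma_j=(t_j^{-1}-1)/(1-t_{j+1})$. Lemma
\ref{pair} now gives (c) and the total differences. Finally
$e_i/(1-[q])\to b_i$ and $[p_i]\to1$ pointwise as $h\to0$, so $A\to B$.
\end{proof}

Let $(x;q)_\infty=\prod_{n\ge0}(1-xq^n)$. Since
$E([c]/(1-[q]);x)=(cx;q)_\infty$, formula \eqref{MA} yields:

\begin{cor}
$S_i(z)S_j(w)=z^{B_{ij}}f_{ij}(w/z)\,\no{S_i(z)S_j(w)}$, where
$$f_{jj}(x)=(1-x)\frac{(p_{j+1}x;q)_\infty}{(t_jx;q)_\infty},\quad
f_{12}(x)=\frac{(q^bx;q)_\infty}{(x;q)_\infty},\quad
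f_{21}(x)=\frac{(qx;q)_\infty}{(q^{1-b}x;q)_\infty}.$$
If $\beta_j=1/2$, then $A_{jj}=1$ and $f_{jj}(x)=1-x$, so $S_j$ is a
fermion.
\end{cor}

The cases of Sections 4, 5 and 6 of \cite{DF} are, in this order:
$$\begin{array}{l|c|c|c}
 &(\beta_1,\beta_2)&(b_1,b_2,b_3)&P\\ \hline
\text{no fermion, }\fsl(3)&(\beta,\beta)&(\beta,\beta,\beta)
 &q^{3-3\beta}\\
\text{one fermion}&(\beta,1/2)&(\beta,\beta,1-\beta)&q^{2-\beta}\\
\text{two fermions}&(1/2,1/2)&(\beta,1-\beta,\beta)&q^{2-\beta}
\end{array}$$

\section{The commutation relation of the current.}

Let $l$ be the current of Theorem \ref{main}, and put
$G_{ik}=\pr{\lambda_i}{\lambda_k}$.

\begin{prop}\label{gram}
Let $F=-(1-[1/q])\,\varepsilon/(1-[P])$. Then
$$G_{ik}=F\ \ (i<k),\qquad G_{ii}=F+(1-[1/q])e_i,\qquad
G_{ik}=\bar F\ \ (i>k).$$
\end{prop}

\begin{proof}
We have $G=MA^{-1}\overline M^{\,T}$ and
$\overline{M_{32}}=-[1/q]e_3$. By \eqref{MA} and \eqref{det},
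$$G_{13}=M_{11}(A^{-1})_{12}\overline{M_{32}}
=e_1\,\frac{(1-[q])e_2}{\Delta}\,[1/q]\,e_3=F.$$
The other entries follow from $G_{i,j+1}-G_{ij}=(1-[1/q])M_{ij}$ and
$G_{ki}=\overline{G_{ik}}$. The zeros of $M$ give $G_{12}=G_{13}$ and
$G_{32}=G_{31}$. The entries $M_{jj}=-e_j$ give $G_{11}$ and $G_{22}$.
Finally $G_{33}=\overline{G_{33}}=F+(1-[q])\overline{M_{32}}$.
\end{proof}

For $|P|<1$ let $\theta_P(x)=(x;P)_\infty(P/x;P)_\infty$.

\begin{thm}\label{exch}
Let $|P|<1$ and $(c_1,c_2,c_3)=(q^{-1},q^b,q^{1-b})$. After meromorphic
continuation of matrix coefficients,
$$l(z)l(w)=\Phi(w/z)\,l(w)l(z),\qquad
\Phi(x)=\prod_{m=1}^3\frac{\theta_P(c_mx)}{\theta_P(x/c_m)}.$$
More precisely,
$\Lambda_i(z)\Lambda_k(w)=\Phi(w/z)\Lambda_k(w)\Lambda_i(z)$ for all
$i,k$.
\end{thm}

\begin{proof}
For an integer combination $f$ of elements $[c]$ and $[c]/(1-[P])$,
let $\rho(f)$ be the meromorphic function $E(f;x)/E(\bar f;1/x)$. We
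must show that $\rho(G_{ik})=\Phi$. The map $\rho$ takes sums to
products, and
$$\rho([c])=\frac{1-cx}{1-1/(cx)}=-cx,\qquad
\rho\Bigl(\frac{[c]}{1-[P]}\Bigr)=\theta_P(cx).$$
In particular $\rho=1$ on every element $[c](1-[c'])(1-[c''])$. Since
$c_1c_2c_3=1$,
$$F=-\frac{\prod_m(1-[c_m])}{1-[P]}
=\sum_m\frac{[c_m]-[1/c_m]}{1-[P]}.$$
Hence $\rho(F)=\Phi$ and $\bar F=[P]F=F+\prod_m(1-[c_m])$. By
Proposition \ref{gram}, $\rho(G_{ik}-F)=1$ for all $i,k$.
\end{proof}

With one or two fermions, $P=q^{2-\beta}$. The identities
$\theta_P(Px)=\theta_P(1/x)=-\theta_P(x)/x$ then give
$$\Phi(x)=-x\;\frac{\theta_P(q^{1-\beta}x)^2\,\theta_P(q^2x)}
{\theta_P(q^{1-\beta}/x)^2\,\theta_P(q^2/x)}.$$
This is the relation of \cite[Theorems 5.10 and 6.9]{DF} with the
factor $-x$ restored, and it agrees with \cite[Proposition 2.2]{K1}.
The factor is present in the infinite products from which \cite{DF}
derives the relation, in the form $(1-x)/(1-1/x)$.

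\section{The cases of one fermion and of two fermions.}

Fix $\beta\ne0,\pm1,2$ and a generic $q$. Let $l$ and $l'$ be the
currents \eqref{cur} for one and for two fermions, acting on Fock
spaces $\pi_\mu$ and $\pi'_{\mu'}$. The two sets of data differ by the
exchange of $b_2$ and $b_3$. By \eqref{eta}, the eigenvalues of
$\eta_2$ and $\eta_3$ are also exchanged, and that of $\eta_1$ is
unchanged, if we take
$$\mu'=(\mu_1+\mu_2-\beta,\ 1-\mu_2).$$

In both cases $A_{22}=1$. Put $\mathcal F=\C[a_{2,-n}:n>0]$ and
$Z(u,v)=\no{V_{s_2}(u)V_{-s_2}(v)}$. We recall the boson--fermion
correspondence \cite[Lecture 5]{KR}. Let $\psi_k,\psi_k^*$
($k\in\Z+\frac12$) generate the Clifford algebra whose only nonzero
anticommutators are $\{\psi_k,\psi_k^*\}=1$. Its Fock module is
generated by a vacuum killed by $\psi_{-k}$ and $\psi_k^*$ for $k>0$.
Then $\mathcal F$ is identified with the part of charge zero, and
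\begin{equation}\label{bf}
Z(u,v)=1+(u-v)\sum_{k,m}u^{k-1/2}v^{-m-1/2}\,\no{\psi_k\psi_m^*},
\end{equation}
where the colons mean that the vacuum expectation value is subtracted.

\begin{thm}\label{same}
If $q^{\mu_2}\notin q^{\Z}$, there is a linear isomorphism
$U:\pi_\mu\to\pi'_{\mu'}$ with $Ul(z)U^{-1}=l'(z)$. Consequently
$l(z)\mapsto l'(z)$ defines an isomorphism between the algebras
generated by the Fourier coefficients of the two currents on
$\bigoplus_\mu\pi_\mu$ and on $\bigoplus_{\mu'}\pi'_{\mu'}$.
\end{thm}

\begin{proof}
The vectors $\lambda_1$ and $s_2$ are orthogonal, and
$G_{11}=e_1\bar e_1/\det A$ is invertible. So they form a basis, and
$\pi_\mu=\mathcal G\otimes\mathcal F$, where $\mathcal G$ is the Fock
space of the boson in $V_{\lambda_1}$. As $t_2t_3=q$, we have
$$\lambda_2=\nu+([t_2]-1)s_2,\qquad \lambda_3=\nu+([t_2]-[q])s_2,\qquad
\nu=(\bar F/G_{11})\,\lambda_1.$$
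Let $y_i$ be the eigenvalue of $q^{\eta_i}$ on $\pi_\mu$. Then
$$l(z)=\gamma_1y_1V_{\lambda_1}(z)\otimes1+V_\nu(z)\otimes\Psi(z),$$
where, by \eqref{bf} and with $t_i^k=q^{b_ik}$,
\begin{align*}
\Psi(z)&=\gamma_2y_2\,Z(z/t_2,z)+\gamma_3y_3\,Z(z/t_2,z/q)\\
&=\gamma_2y_2+\gamma_3y_3
+\sum_{k,m}z^{k-m}\,t_2^{-k}(y_2-y_3q^m)\,\no{\psi_k\psi_m^*}.
\end{align*}
By Proposition \ref{gram}, $F$ and $G_{11}$ are the same for $l$ and
$l'$. So $l'$ is given by the same formulas on the same space
$\mathcal G\otimes\mathcal F$, with the indices $2$ and $3$ exchanged
in $\Psi$.

Since $y_3/y_2=q^{\mu_2-1/2}$, the numbers
$\kappa_k=t_3^{-k}(y_2-y_3q^k)$ are nonzero. The automorphism
$$\psi_k\mapsto\kappa_k\psi_{-k}^*,\qquad
\psi_k^*\mapsto\kappa_k^{-1}\psi_{-k}$$
of the Clifford algebra preserves the span of the generators that kill
the vacuum, and reverses the charge. It is therefore implemented by an
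invertible operator on the Fock module, which preserves $\mathcal F$.
Let $U$ be this operator, acting on the second factor. Conjugation by
$U$ sends $\no{\psi_k\psi_m^*}$ to
$-(\kappa_k/\kappa_m)\,\no{\psi_{-m}\psi_{-k}^*}$, and so sends the
$(k,m)$ term of $\Psi$ to
$$z^{k-m}\,t_3^{m}(y_3-y_2q^{-k})\,\no{\psi_{-m}\psi_{-k}^*}.$$
This is the $(-m,-k)$ term with $2$ and $3$ exchanged. The scalar term
of $\Psi$ is symmetric. Hence $Ul(z)U^{-1}=l'(z)$.

The matrix elements of a noncommutative polynomial in the Fourier
coefficients of $l$ or of $l'$ are continuous in $\mu$, and the $\mu$
with $q^{\mu_2}\notin q^\Z$ are dense. So such a polynomial vanishes
for $l$ on all Fock spaces if and only if it does for $l'$.
\end{proof}

This common algebra is the quantized W-algebra of $\fsl(2,1)$. Theorems
\ref{main}, \ref{exch} and \ref{same} are the three parts of the result
of \cite{DF}.

\section{Discussions.}

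We assumed $b\ne0,\pm1$, whereas \cite{K1} assumes $0<b<1$. The
necessity part of Theorem \ref{main} used only $b\ne-1$. If $b=0$, or
if $b=1$ and a fermion is present, it forces some $t_i=1$, so there is
no solution. If $b=1$ without fermions, it forces $\beta_1=\beta_2=1$,
which is not a generic value.

The value $b=-1$ is a true exception, because \eqref{key} then has a
second solution: $t_2=1/q$ and $t_1'=1/q_2$. For two fermions it is
ruled out by $\det B\ne0$. For $(\beta_1,\beta_2)=(\beta,1/2)$ with
$\beta\ne0,\frac12,1$, take
$$h_2=-\beta h,\qquad t_1=t_1'=q^\beta,\qquad t_2=q^{-1},\qquad
t_2'=q^{1-\beta},$$
$$A_{11}=1+\frac{[q^{1-\beta}]-[q^\beta]}{1-[q]},\qquad
A_{12}=[1/q],\qquad A_{21}=[q],\qquad A_{22}=1.$$
This matrix is Hermitian and invertible, and it tends to $B$ as
$h\to0$. Define $\Lambda_1$ by (a) and (b), and then $\Lambda_2$ and
$\Lambda_3$ by \eqref{step}. The rows of $M$ are
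$$([q^\beta]-1,\ 0),\qquad([q^{1-\beta}]-[q],\ [1/q]-1),\qquad
(0,\ [1/q]-[q^{-\beta}]),$$
and the pairs $(\tau_1,\tau_2)$ are $(q^{-\beta},1)$, $(q^\beta,q)$ and
$(1,q^{1-\beta})$. So (a), (b) and (c) hold by Lemma \ref{pair}. For
$\beta\ne-1$ we have $b\ne\beta$ and $q_2\ne q$, so the hypothesis
$b\ne-1$ must be added to \cite[Theorem 5.5]{DF}.

\end{document}
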